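\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remarks}[theo]{Remarks}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vn}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title[Survival of Gaussian processes with large trend]{Survival Probabilities of Gaussian Processes with Large Trend and the Relaxation of Fractional Brownian Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: We study $\pk{\sup_{t\in[a,b]}(X(t)+ug(t))\le 0}$ as $u\to\infty$, for Gaussian processes $X$ that behave locally like a fractional Brownian motion with Hurst index $H\in(0,1)$. For every continuous trend $g$, the logarithm of this probability is $-Iu^2-\K_HJu^{1/(1+H)}+o(u^{1/(1+H)})$. Here $I$ and $J$ come from an obstacle problem and $\K_H$ is a universal constant of Pickands type. For fractional Brownian motion and regular trends the remainder is $O(\log u)$. We solve the obstacle problem for a linear trend explicitly. This determines, up to a polynomial factor, the distance to stationarity and the tail of the busy period of the fractional Brownian queue, for which only logarithmic asymptotics were known. We also obtain the tail of the ruin time for a fixed initial capital.

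{\bf Key Words:} Gaussian processes; non-crossing probability; fractional Brownian motion; convergence to stationarity; busy period; ruin time.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60G22, 60K25

\section{Introduction}

Let $X(t),t\ge0$ be a centered Gaussian process with continuous trajectories and let $g$ be a continuous trend. When it is unlikely that $X+g$ crosses a threshold, the crossing probability is understood very precisely. It is the product of a Gaussian tail, a power of the threshold and a Pickands or Piterbarg constant; see \cite{Pit}, and \cite{BDHJ} for general trends and for the time of the crossing. Much less is known when the unlikely event is that no crossing occurs. This paper is about
\begin{equation}\label{Pu}
P(u)=\pk{\sup_{t\in[a,b]}(X(t)+ug(t))\le0}=\pk{X\ge ug\ \text{on }[a,b]},\qquad u\to\infty .
\end{equation}
In risk theory $P(u)$ is the probability of surviving an adverse trend. For $g\equiv1$ it is the tail of the infimum of $X$.

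Large deviation theory gives $\log P(u)\sim-Iu^2$, where $2I$ is the least squared Cameron--Martin norm of a function lying above $g$; see \cite{AMS}. In \cite{HMS} the error is reduced to $o(u)$. Exact asymptotics for high minima of smooth processes are derived in \cite{CS}; see also \cite{DHN} for recent work on the infimum. For rough processes the optimal path typically follows $ug$ along whole intervals, so that no finite set of points is responsible for the event. For Brownian motion this produces a correction of order $u^{2/3}$ involving the Airy function \cite{Gro,FS}. The closest earlier work without the Markov property is \cite{WCS}. It treats $g\equiv1$, relates the correction to small ball probabilities, and bounds it under additional conditions.

Our first result, Theorem \ref{T1}, identifies the correction for every continuous trend and every local Hurst index $H\in(0,1)$:
\begin{equation}\label{main}
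\log P(u)=-Iu^2-\K_H\,u^{\frac1{1+H}}\int_a^bp(t)^{\frac1{1+H}}dt+o\big(u^{\frac1{1+H}}\big).
\end{equation}
Here $p$ is the density of the Lagrange multiplier of the variational problem, and $\K_H$ depends on $H$ only. Theorem \ref{T2} improves the error to $O(\log u)$ for fractional Brownian motion (fBm) and regular trends.

The main application is to the queue fed by an fBm. D\c{e}bicki and Mandjes \cite{DM} list the speed of convergence to stationarity among their three open problems on Gaussian queues. Mandjes, Norros and Glynn \cite{MNG} showed that the distance to stationarity at time $T$ is $\exp(-(\vartheta_H+o(1))T^{2-2H})$ for unit service rate. The constant $\vartheta_H$ is the decay rate of the busy period found by Norros \cite{Nor}, and the shape of the corresponding optimal path was found in \cite{MMNU}. We compute this path explicitly, and prove in Theorem \ref{T3} that the distance equals
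\[
T^{O(1)}\exp\Big(-\vartheta_HT^{2-2H}-\kappa_HT^{\frac{1-H}{1+H}}\Big),\qquad\text{with }\kappa_H>0\text{ for all }H\ne1/2 .
\]
In particular, the familiar Brownian form, a power of $T$ times the large deviation exponential, fails for every other $H$. We do not identify the polynomial factor. Theorem \ref{T4} complements the high-threshold ruin time approximations of \cite{BDHJ} with the tail of the ruin time for a fixed initial capital.

The proofs rest on a one-sided analogue $\Lambda$ of the small ball function. An optimal exponential tilt centers the conditioned process and takes over the role that symmetry plays in Anderson's inequality. We show that, up to logarithmic errors, $\Lambda$ is additive over intervals and invariant under changes of time. Three devices are adapted from small ball theory: the splitting of the cost into a shift and a fluctuation \cite{KLL}, superadditivity via the Riemann--Liouville process \cite{LL}, and the removal of a dependent perturbation by a slight dilation \cite{Li}.

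The paper is organised as follows. Section 2 states the general results and Section 3 the applications to queues and ruin. Section 4 contains the proofs, except for the solution of the obstacle problem, which is in Section 5.

\section{Main Results}

Throughout, $H\in(0,1)$ and $B$ is an fBm with $\Var B(t)=|t|^{2H}$. Its spectral density is
$f_H(\xi)=\frac{\Gamma(2H+1)\sin\pi H}{2\pi}|\xi|^{-1-2H}$. We assume:

\textbf{A1}: $X$ is a centered Gaussian process with continuous trajectories. It is either stationary, or has stationary increments and $X(0)=0$. It has a spectral density $f$ with $f(\xi)\sim f_H(\xi)$ as $|\xi|\to\infty$.

Let $0<a<b$ and $g\in C[a,b]$. The Fourier transform of a compactly supported measure is entire, so by \textbf{A1} no non-zero signed measure on $[a,b]$ annihilates $X$. Hence the Cameron--Martin space of $X$ is dense in $C[a,b]$. Let $\beta$ be its element of least norm among those lying above $g$. The Lagrange multiplier rule gives a unique finite measure $\mu\ge0$ such that
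\begin{equation}\label{KKT}
\beta(t)=\int\Cov(X(t),X(r))\,\mu(dr),\qquad \beta\ge g,\qquad \beta=g\ \text{ on the support of }\mu .
\end{equation}
Denote by $p$ the density of the absolutely continuous part of $\mu$, and set
\begin{equation}\label{IJ}
I=\frac12\|\beta\|^2=\frac12\int g\,d\mu,\qquad J=\int p(t)^{\frac1{1+H}}dt .
\end{equation}
The role of the Pickands constant is played by
\begin{equation}\label{KH}
\K_H=-\lim_{N\to\infty}\frac1N\log\E{e^{-\int_N^{2N}B(t)dt};\ B\ge0\text{ on }[N,2N]}.
\end{equation}

\begin{theo}\label{T1}
The limit \eqref{KH} exists and lies in $(0,\infty)$. If \textbf{A1} holds, then for every $g\in C[a,b]$
\[
\log P(u)=-Iu^2-\K_HJu^{\frac1{1+H}}+o\big(u^{\frac1{1+H}}\big),\qquad u\to\infty .
\]
\end{theo}

\begin{remarks}
i) Nothing is assumed about the contact set $\{\beta=g\}$ or about $\mu$. The singular part of $\mu$ does not contribute to the second term.

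ii) By the Feynman--Kac formula $\K_{1/2}=2^{-1/3}|a_1|$, where $a_1$ is the first zero of the Airy function. As with the Pickands constants, we have no closed form for general $H$.
\end{remarks}

For the sharper result we take $X=B$ on $(0,1]$. Since $B(0)=0$, the multiplier may have infinite mass near the origin.

\textbf{A2}: The function $g$ is continuous on $(0,1]$, and \eqref{KKT} holds on $(0,1]$ with a measure $\mu$ of the following form. For some $0=\sigma_0<\dots<\sigma_n=1$, it is the sum of finite atoms at $\sigma_1,\dots,\sigma_n$ (possibly zero) and a density $p$. On each interval $(\sigma_{i-1},\sigma_i)$ either $p\equiv0$ or
\[
p(t)=(t-\sigma_{i-1})^{\gamma_i}(\sigma_i-t)^{\gamma_i'}p_i(t),
\]
where $p_i$ is positive and $C^\infty$ on $[\sigma_{i-1},\sigma_i]$. All exponents exceed $-1$, except that $\gamma_1>-1-H$ suffices.

\begin{theo}\label{T2}
If \textbf{A2} holds and $I,J$ are given by \eqref{IJ}, then for every sufficiently large fixed $A$
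\[
\log\pk{B\ge ug\ \text{on }[u^{-A},1]}=-Iu^2-\K_HJu^{\frac1{1+H}}+O(\log u),\qquad u\to\infty .
\]
\end{theo}

\section{Applications}

\subsection{The linear trend}
For $H\neq1/2$ put $\nu=H-\frac12$ and
\[
F(x)={}_2F_1(1-\nu,1;1+\nu;x)=\sum_{k\ge0}\frac{(1-\nu)_k}{(1+\nu)_k}x^k,\qquad 0\le x<1 .
\]

\begin{prop}\label{Pr}
The equation
\begin{equation}\label{root}
\int_0^1\frac{x^\nu(1-x)}{(1-xy)^{2+2\nu}}\big(yF(y)-F(x)\big)dx=0
\end{equation}
has a unique root $y\in(0,1)$. With $s=1-y$, the function
\[
p_0(r)=r^{-1-\nu}(s-r)^{-\nu}\Big(sF(y)-\frac r{1-r}\Big),\qquad 0<r<s,
\]
is positive. The trend $g(t)=t$ satisfies \textbf{A2} with
\[
\mu(dr)=\begin{cases}c_0\Big(p_0(r)\mathbb I_{\{0<r<s\}}dr+\dfrac{\pi}{y^\nu\sin\pi\nu}\,\delta_1(dr)\Big),&H>1/2,\\[2mm]
c_0\,p_0(1-r)\mathbb I_{\{y<r<1\}}dr,&H<1/2,\end{cases}
\]
where $c_0>0$ is fixed by $\int\Cov(B(1),B(r))\mu(dr)=1$.
\end{prop}

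The form of the support of $\mu$ agrees with \cite{MMNU}. We define the positive constants
\[
\vartheta_H=\frac12\int r\,\mu(dr),\qquad \kappa_H=\K_H\int_0^s(c_0p_0(r))^{\frac1{1+H}}dr,
\]
and put $\Theta(u)=\vartheta_Hu^2+\kappa_Hu^{1/(1+H)}$.

\subsection{Convergence to stationarity and busy periods}
Fix a service rate $c>0$. The stationary workload, and the workload of the queue that starts empty, are
\[
Q(t)=\sup_{r\le t}\big(B(t)-B(r)-c(t-r)\big),\qquad Q_0(t)=\sup_{0\le r\le t}\big(B(t)-B(r)-c(t-r)\big).
\]
Let $\mathcal T=\inf\{t\ge0:Q(t)=0\}-\sup\{t\le0:Q(t)=0\}$ be the length of the busy period in progress at time $0$.

\begin{theo}\label{T3}
Let $H\ne1/2$, and let $\Delta(T)$ be any of the following:
\begin{itemize}
\item the Kolmogorov or the total variation distance between the laws of $Q_0(T)$ and $Q(0)$;
\item the bias $\E{Q(0)}-\E{Q_0(T)}$;
\item the busy period tail $\pk{\mathcal T>T}$.
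\end{itemize}
Then there is $C<\infty$ such that for all large $T$
\[
T^{-C}\le\Delta(T)\exp\Big(\vartheta_Hc^2T^{2-2H}+\kappa_Hc^{\frac1{1+H}}T^{\frac{1-H}{1+H}}\Big)\le T^C .
\]
\end{theo}

\subsection{Late ruin in the fractional Brownian risk model}
Let $\tau_x=\inf\{t\ge0:B(t)-ct>x\}$ be the ruin time for the initial capital $x$. Then $\pk{T\le\tau_x<\infty}$ is the difference between the ruin probabilities over the infinite horizon and over $[0,T]$.

\begin{theo}\label{T4}
For every fixed $x>0$, as $T\to\infty$,
\[
\log\pk{T\le\tau_x<\infty}=-\Theta(cT^{1-H})+\begin{cases}O(\log T),&H>1/2,\\ O\big(T^{2H(1-2H)/(1+2H)}\big),&H<1/2.\end{cases}
\]
In both cases the remainder is $o(T^{(1-H)/(1+H)})$.
\end{theo}

\section{Proofs}

Below, $\C$ denotes a positive constant whose value may change at each occurrence. For a centered Gaussian process $Y$ on a set $S$, let $\|\cdot\|_Y$ be its Cameron--Martin norm and put $\varphi_Y(\rho)=-\log\pk{\sup_S|Y|\le\rho}$. We write $Y\preceq Y'$ if the covariance of $Y'$ dominates that of $Y$ as a quadratic form, and $Y\oplus Z$ for the sum of independent copies of $Y$ and $Z$.

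We use three standard facts.
\begin{itemize}
\item Pr\'ekopa's theorem: marginals of log-concave functions are log-concave.
\item The Gaussian correlation inequality \cite{Roy}: closed symmetric convex sets are non-negatively correlated under a centered Gaussian measure.
\item Talagrand's entropy bound (see \cite{LS}): if $\|Y(t)\|_2\le C$ and $\|Y(t)-Y(r)\|_2\le C|t-r|^\gamma$ on $[0,1]$, then
\begin{equation}\label{ent}
\varphi_Y(\rho)\le\C(1+\rho^{-1/\gamma}),\qquad\rho>0,
\end{equation}
with $\C$ depending only on $C$ and $\gamma$.
\end{itemize}

For $m:S\to(0,\infty)$ define
\[
\Lambda_Y(m)=\sup_{S'\subset S\text{ finite}}\ \sup_{\theta\in\R^{S'}}\ -\log\E{e^{\langle\theta,Y\rangle};\ Y\ge-m\text{ on }S'}.
\]
The inner supremum increases with $S'$. For $\eta\in(0,1/2]$ we write $m^\eta=(1+\eta)m+\eta$. We begin with four lemmas.

\begin{lem}\label{L1}
i) $\Lambda_Y$ is non-negative, convex and non-increasing. It is additive over disjoint sets on which the restrictions of $Y$ are independent. For positive functions $w,m,m'$,
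\[
\Lambda_{wY}(wm)=\Lambda_Y(m),\qquad\Lambda_Y(m)\le-\log\pk{|Y|\le m},\qquad\Lambda_{Y\oplus Z}(m+m')\le\Lambda_Y(m)+\Lambda_Z(m').
\]

ii) Let $S_1,\dots,S_n\subset S$ be disjoint, and let $Y=Y_j+D_j$ on $S_j$, where the centered Gaussian process $Y_j$ is independent of $(D_j,Y|_{S_1\cup\dots\cup S_{j-1}})$. Then $\Lambda_Y(m)\ge\sum_j\Lambda_{Y_j}(m|_{S_j})$. In particular, $Y\preceq Y'$ implies $\Lambda_Y\le\Lambda_{Y'}$.

iii) If $Y=Y'+D$, with $Y',D$ centered and jointly Gaussian, then $\Lambda_Y(m^\eta)\le\Lambda_{Y'}(m)+\varphi_D(\eta^2)$.

iv) Let $Y$ have non-degenerate finite-dimensional distributions. If $Y'\preceq Y\oplus Z$, then $\Lambda_{Y'}\le\Lambda_Y+\frac12\E{\|Z\|_Y^2}$. If $Y'=Y+\sum_i\xi_ie_i$, where the $e_i$ are functions and the $\xi_i$ are centered and jointly Gaussian with $Y$, then $\Lambda_{Y'}\le\Lambda_Y+\sum_i\|\xi_i\|_2\|e_i\|_Y$.

v) Let $Y$ and $g$ be continuous on an interval $S$. For every $h>g$ in the Cameron--Martin space,
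\begin{equation}\label{var}
-\log\pk{Y\ge g}\le\tfrac12\|h\|_Y^2+\Lambda_Y(h-g).
\end{equation}
If the probability is positive and $\Var Y(t)>0$ on $S$, equality holds for $h=\E{Y\mid Y\ge g}$.
\end{lem}

{\bf Proof of Lemma \ref{L1}:} In i)--iv) we may assume that $S$ is finite.

i) Convexity follows from Pr\'ekopa's theorem. The bound by $-\log\pk{|Y|\le m}$ follows from Jensen's inequality on the symmetric event $\{|Y|\le m\}$. The other claims are immediate.

ii) Suppose first that the $Y_j$ are non-degenerate. The origin is interior to $\{y\ge-m\}$, so $\theta\mapsto\E{e^{\langle\theta,Y_j\rangle};Y_j\ge-m}$ attains its minimum at some $\theta_j$. There $\E{Y_je^{\langle\theta_j,Y_j\rangle};Y_j\ge-m}=0$. Put
\[
G_j(z)=\E{e^{\langle\theta_j,Y_j+z\rangle};\ Y_j+z\ge-m}.
\]
This function is log-concave, and differentiation of the Gaussian density gives $\nabla G_j(0)=0$. Therefore
\[
G_j(z)\le G_j(0)=e^{-\Lambda_{Y_j}(m)}\qquad\text{for all }z .
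\]
Take $\theta=(\theta_1,\dots,\theta_n)$ and integrate out $Y_n,\dots,Y_1$ in this order. This proves the claim.

In the degenerate case add $\vn\xi$, where $\xi$ is an independent standard Gaussian vector, and note that $\Lambda_{Y\oplus\vn\xi}(m)\to\Lambda_Y(m)$ as $\vn\to0$. The upper limit follows from i) and the continuity of finite convex functions. The lower limit follows from convergence for each fixed $\theta$.

iii) By the Cauchy--Schwarz inequality $Y\preceq(1+\eta)Y'\oplus\eta^{-1}D$. Apply ii) and i).

iv) Choose coordinates in which $Y$ has the identity covariance. Let $\Xi$ be a matrix dominating both the identity and the covariance of $Y'$. The $N(0,\Xi)$ density is at least $(\det\Xi)^{-1/2}$ times the density of $Y$. So ii) gives
\[
\Lambda_{Y'}\le\Lambda_Y+\tfrac12\log\det\Xi .
\]
For the first claim take $\Xi=\mathrm{Id}+\Cov Z$. For the second, $\Cov Y'=(P+V)(P+V)^*$, where $PP^*=\mathrm{Id}$ and the singular values $s_k$ of $V$ satisfy $\sum s_k\le\sum_i\|\xi_i\|_2\|e_i\|_Y$. The eigenvalues of $\Cov Y'$ are at most $(1+s_k)^2$. Obtain $\Xi$ by raising to $1$ those that are smaller than $1$.

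v) On a finite set the Cameron--Martin formula gives
\[
\pk{Y\ge g}=e^{-\|h\|_Y^2/2}\,\E{e^{-\langle h,Y\rangle_Y};\ Y\ge g-h}.
\]
Letting the set increase to a dense one, we get \eqref{var}. The function $h=\E{Y\mid Y\ge g}$ belongs to the Cameron--Martin space and exceeds $g$. For every finitely supported $\theta$, the same formula and Jensen's inequality yield
\[
\E{e^{\langle\theta,Y\rangle};Y\ge g-h}=\E{e^{\langle\theta,Y-h\rangle+\langle h,Y\rangle_Y-\|h\|_Y^2/2};Y\ge g}\ge\pk{Y\ge g}e^{\|h\|_Y^2/2}.
\]
This is the reverse inequality. \QED

Write $B(t)=c_H\int((t-r)_+^{H-1/2}-(-r)_+^{H-1/2})dW(r)$, and let
\[
R_a(t)=c_H\int_a^t(t-r)^{H-1/2}dW(r),\qquad t>a,
\]
be the Riemann--Liouville process started at $a$. For $S=(a,b]$ let $L_S$ be the functional $\Lambda$ of $R_a$ on $S$. It is invariant under translations, and under multiplying time by $v$ and $m$ by $v^H$. Thus for a constant $x>0$
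\[
L_S(x)=\ell(|S|x^{-1/H}),\qquad\text{where }\ \ell(N):=L_{(0,N]}(1).
\]

\begin{lem}\label{L2}
Let $S_j=(a_j,b_j]$, $j\le n$, be disjoint subintervals of $(0,1]$. Let $Y$ be the restriction of $B$ or of $R_0$ to their union. Then
\[
\sum_jL_{S_j}(m)\le\Lambda_Y(m),\qquad\Lambda_Y(m^\eta)\le\sum_jL_{S_j}(m)+\C n\log(1/\eta),
\]
with $\C$ depending only on $H$.
\end{lem}

{\bf Proof of Lemma \ref{L2}:} On $S_j$ we have $Y=R_{a_j}+D_j$, where $D_j$ depends only on the increments of $W$ before $a_j$. So the first inequality is Lemma \ref{L1} ii).

For the second, fix $j$ and drop it from the notation. Differentiating the kernel gives
\[
\|D^{(k)}(a+\tau)\|_2\le\C\,k!\,\tau^{H-k},\qquad k\ge1,\ \tau>0 .
\]
Hence $\|D(t)-D(r)\|_2\le\C|t-r|^H$ for $t,r\ge a$. Choose a smooth $\omega\ge0$ supported in $[1/2,3/2]$ with $\sum_{i\ge0}\omega(2^i\tau)=1$ on $(0,1]$. Taylor expansion at the points $2^{-i}$ gives
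\[
D(a+\tau)-D(a)=\sum_{i,k\ge0}\xi_{ik}e_{ik}(\tau),\qquad e_{ik}(\tau)=\omega(2^i\tau)(2^i\tau-1)^k,\qquad\|\xi_{ik}\|_2\le\C2^{-iH}.
\]
On $C_c^\infty(0,\infty)$ the norm $\|\cdot\|_{R_0}$ is a multiple of the homogeneous Sobolev norm of order $H+\frac12$. So $\|e_{ik}\|_{R_0}\le\C2^{iH}(k+1)^22^{-k}$.

Let $D'$ be the sum of the terms with $2^{-iH}\ge\eta^2$, and put $D''=D-D'$. Start from the process that equals $R_{a_j}$ on each $S_j$, whose functional is $\sum_jL_{S_j}$. By Lemma \ref{L1} iv), adding the processes $D_j'$ increases this functional by at most $\C n\log(1/\eta)$.

Next, $D''-D(a)$ vanishes for $\tau\ge\C\eta^{2/H}$ and is bounded in modulus by $|D-D(a)|$. By \eqref{ent} and rescaling, $\pk{\sup|D''-D(a)|\le\eta^2/2}\ge1/\C$. Also $\pk{|D(a)|\le\eta^2/2}\ge\eta^2/\C$. By the correlation inequality, the process equal to $D_j''$ on $S_j$ has $\varphi(\eta^2)\le\C n\log(1/\eta)$. Lemma \ref{L1} iii) completes the proof. \QED

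\begin{lem}\label{L3}
The limit $\lambda=\lim_{N\to\infty}\ell(N)/N$ lies in $(0,\infty)$, and
\begin{equation}\label{ell}
\lambda N-\C\log(2+N)\le\ell(N)\le\lambda N,\qquad N>0 .
\end{equation}
Put $x_*=(\lambda/H)^{H/(1+H)}$ and $\K=\min_{x>0}(x+\lambda x^{-1/H})=(1+H)x_*$. For every $N\ge2$ there is $\vn_N>0$ with the following property. If $|S|v^{1/(1+H)}=N$ and $E\subset S$ is measurable with $|E|\ge(1-\vn_N)|S|$, then for all measurable $m>0$
\begin{equation}\label{avg}
L_S(m)+v\int_Em(t)dt\ge\K N-\C\log N .
\end{equation}
Here $\C$ depends only on $H$.
\end{lem}

{\bf Proof of Lemma \ref{L3}:} The function $\ell$ is positive and non-decreasing. It is superadditive by Lemma \ref{L2}, and at most $\C(1+N)$ by \eqref{ent}. So $\lambda=\sup_N\ell(N)/N\in(0,\infty)$.

Apply the second inequality of Lemma \ref{L2} to $R_0$ and the two halves of $(0,1]$, with $m=(2N)^{-H}$ and $\eta=N^{-2}$. Since $m^\eta=m(1+O(1/N))$, we obtain
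\[
\ell(2N-\C)\le2\ell(N)+\C\log N
\]
for large $N$. Iterate this $k$ times, divide by $2^k$ and let $k\to\infty$. This gives $\lambda(N-\C)\le\ell(N)+\C\log N$, and \eqref{ell} follows.

For \eqref{avg} we may take $S=(0,1]$ and $v=N^{1+H}$. We may also assume $\bar m:=\int_Em\le\K$, since otherwise there is nothing to prove. Put $\eta=N^{-2}$, and let $m_t(r)=m(r+t\bmod1)$ be a cyclic shift of $m$. Both parts of Lemma \ref{L2} give
\begin{equation}\label{cyc}
L_S(m_t^\eta)\le L_{(t,1]}(m)+L_{(0,t]}(m)+\C\log N\le L_S(m)+\C\log N .
\end{equation}

Let $x$ be the least element of $\eta\mathbb N$ with $x\ge(\bar m/(1-\eta))^\eta$, the superscript being understood as above. Then $\eta\le x\le\bar m+\C\eta$, so for a given $N$ only finitely many values of $x$ occur. Choose a finite set $S'\subset S$ such that the functional $L'$ of $R_0$ on $S'$ satisfies $L'(x)\ge L_S(x)-1$ for all these values. Let $\vn_N$ be $\eta$ divided by the cardinality of $S'$.

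The shifts $t$ with $S'+t\subset E$ modulo $1$ form a set of measure at least $1-\eta$. The average of $m_t^\eta$ over this set is at most $x$ at each point of $S'$. By convexity and monotonicity of $L'$, together with \eqref{cyc} and \eqref{ell},
\[
L_S(m)+\C\log N\ge L'(x)\ge\lambda x^{-1/H}-\C\log N .
\]
Finally $v\bar m\ge vx-\C$ and $vx+\lambda x^{-1/H}\ge\K N$. \QED

\begin{lem}\label{L4}
Let $\psi$ be the distribution function of a probability density $\psi'(t)=t^{b_0-1}(1-t)^{b_1-1}q_1(t)$ on $(0,1)$, where $b_0,b_1>0$ and $q_1$ is positive and $C^\infty$ on $[0,1]$. For $m$ defined on an interval $S\subset(\eta,1-\eta]$, define $\widetilde m$ on $\psi(S)$ by $\widetilde m(\psi(t))=\psi'(t)^Hm(t)$. Then, with $\C$ depending only on $H$ and $\psi$,
\[
L_{\psi(S)}\big((\widetilde m)^\eta\big)\le L_S(m)+\C\log(1/\eta),\qquad L_S(m^\eta)\le L_{\psi(S)}(\widetilde m)+\C\log(1/\eta).
\]
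\end{lem}

{\bf Proof of Lemma \ref{L4}:} Put $G(t)=(1-t)^{2H}B(t/(1-t))$. A direct computation gives
\[
\Cov(G(t),G(r))-\Cov(B(t),B(r))=\tfrac12t^{2H}\big((1-r)^{2H}-1\big)+\tfrac12r^{2H}\big((1-t)^{2H}-1\big).
\]
So $G\preceq B\oplus Z$ and $B\preceq G\oplus Z$ for a bounded Gaussian process $Z$ of rank two. Such a process has $\varphi_Z(\eta)\le\C\log(1/\eta)$.

By this and Lemma \ref{L2}, we can pass between $L$, $\Lambda_B$ and $\Lambda_G$ on any subinterval of $(0,1)$. Each passage replaces $m$ by $m^{\eta'}$ and costs $\C\log(1/\eta')$. We take for $\eta'$ a high power of $\eta$. Since $\eta^{\C}\le\psi'\le\eta^{-\C}$ on $S$, it then suffices to prove
\begin{equation}\label{GG}
|\Lambda_G(m)-\Lambda_G(\widetilde m)|\le\C\log(1/\eta).
\end{equation}

Use the coordinate $x=\log(t/(1-t))$. Then $G(t)=(t(1-t))^HY(x)$, where $Y(x)=e^{-Hx}B(e^x)$ is stationary with covariance function
\[
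\rho(x)=\cosh Hx-\tfrac12|2\sinh(x/2)|^{2H}.
\]
This function and its derivatives decay exponentially. In the new coordinate $\psi$ becomes a diffeomorphism $\Psi$ of $\R$. Its derivative $\Psi'$ is a positive smooth function of $t\in[0,1]$, so all derivatives of $\Psi$ and $\Psi^{-1}$ are bounded. Moreover
\[
\psi'(t)^{-H}G(\psi(t))=(t(1-t))^HY'(x),\qquad Y'(x):=\Psi'(x)^{-H}Y(\Psi(x)).
\]
By Lemma \ref{L1} i), \eqref{GG} follows once we show that $\Lambda_{Y'}\le\Lambda_Y+\C M$ on subsets of $[-M,M]$, $M\ge1$. Indeed, this gives one inequality in \eqref{GG}, and the same statement for $\Psi^{-1}$ gives the other.

Let $k(x,x')$ be the difference of the covariances of $Y'$ and $Y$. For $|x-x'|\ge1/2$, all derivatives of $k$ are $O(e^{-|x-x'|/\C})$. For $|x-x'|\le5$ we have $k=k_0+|x-x'|^{2H}k_1$, where $k_0,k_1$ are smooth with uniformly bounded derivatives. The function $k_1$ is symmetric and vanishes on the diagonal, so it vanishes there to second order. Hence
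\[
k=k_0+|x-x'|^{2H+2}k_2
\]
with $k_2$ of the same kind.

Let $\omega_j=\omega(\cdot-j)$, $j\in\mathbb Z$, be a smooth partition of unity with $\omega$ supported in $(-1,1)$. For a finitely supported signed measure $\theta$ put
\[
\theta_j=\omega_j\theta,\qquad\|\theta_j\|_*^2=\int(1+|\xi|)^{-3-2H}|\widehat{\theta_j}(\xi)|^2d\xi .
\]
The Fourier transform of $|x|^{2H+2}$ times a smooth cutoff is $O((1+|\xi|)^{-3-2H})$. Cut off the smooth factors of $k$ near the supports of $\theta_i$ and $\theta_j$, and write them as Fourier integrals. Using $1+|\xi+\zeta|\le(1+|\xi|)(1+|\zeta|)$ and the Cauchy--Schwarz inequality, we get
\[
\Big|\iint k\,d\theta_i\,d\theta_j\Big|\le\C e^{-|i-j|/\C}\|\theta_i\|_*\|\theta_j\|_* .
\]
Consequently $\iint k\,d\theta\,d\theta\le\C\sum_j\|\theta_j\|_*^2$. In other words, $Y'\preceq Y\oplus Z'$ on $[-M,M]$, where
\[
Z'=\C\sum_{|j|\le M+1}\omega_jZ_j
\]
and the $Z_j$ are independent stationary Gaussian processes with spectral density $(1+|\xi|)^{-3-2H}$.

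On functions supported in $[-1,1]$, the norm $\|\cdot\|_Y$ is dominated by the Sobolev norm of order $H+\frac12$. So $\E{\|\omega_0Z_0\|_Y^2}\le\C\int(1+|\xi|)^{-2}d\xi<\infty$. By stationarity and independence, $\E{\|Z'\|_Y^2}\le\C M$. Now apply Lemma \ref{L1} iv). \QED

{\bf Proof of Theorem \ref{T1}:} We prove the expansion with $\K$ in place of $\K_H$, and identify the two constants at the end. By rescaling we may take $b=1$. By continuity we may work on $(a,1]$. Put $N=u^{1/(1+H)}$.

In \eqref{var}, with $ug$ in place of $g$, write $h=u\beta+k$ and $m=h-ug$. By \eqref{KKT},
\begin{equation}\label{quad}
\tfrac12\|h\|^2=Iu^2+u\int k\,d\mu+\tfrac12\|k\|^2 .
\end{equation}
Moreover $m\ge k$, with equality on the support of $\mu$. Hence
\begin{equation}\label{sand}
\inf_{m>0}\Big(\Lambda_X(m)+u\int mp\,dt\Big)\le-\log P(u)-Iu^2\le\inf_{k>0}\Big(\tfrac12\|k\|^2+u\int k\,d\mu+\Lambda_X(k)\Big).
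\end{equation}

Fix $\vn>0$. In the spectral representations of $X-X(0)$ and $B$, split off a large bounded range of frequencies. By \textbf{A1} we obtain $X\preceq(1+\vn)B\oplus D$ and $B\preceq(1+\vn)X\oplus D$, where $D$ is Lipschitz in mean square. By Lemma \ref{L1} and \eqref{ent}, uniformly in $m$,
\begin{equation}\label{tr}
\Lambda_X\big((1+\vn)m+\vn N^{-H}\big)\le\Lambda_B(m)+O(N^H),
\end{equation}
and the same holds with $X$ and $B$ interchanged.

\underline{Upper bound in \eqref{sand}.} Take $k=N^{-H}\chi$, with $\chi$ in the Cameron--Martin space and positive on $[a,1]$. Then $\|k\|\to0$. Apply \eqref{tr}, then Lemma \ref{L2} with a fixed partition and $\eta=1/N$, and then \eqref{ell}. Refining the partition and letting $\vn\to0$ gives
\[
\limsup_{u\to\infty}\frac{-\log P(u)-Iu^2}N\le\int\chi\,d\mu+\lambda\int\chi^{-1/H}dt .
\]
By density this holds for every continuous $\chi>0$. By approximation in $L^1(\mu+dt)$ it holds for every Borel $\chi$ with values in $[1/M,M]$.

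Take for $\chi$ the truncation of $x_*p^{-H/(1+H)}$ to $[1/M,M]$, redefined as $1/M$ on a Lebesgue null set carrying the singular part of $\mu$. As $M\to\infty$, the right side tends to $\K J$ by dominated convergence.

\underline{Lower bound in \eqref{sand}.} By \eqref{tr} with $X$ and $B$ interchanged, it is enough to treat $X=B$. Let $E_1,\dots,E_n$ be disjoint compact subsets of $(a,1)$ with $p\ge v_i>0$ on $E_i$. Fix $M\ge2$.

For each $i$ consider the grid of mesh $M(uv_i)^{-1/(1+H)}$, and keep the cells in which $E_i$ has density at least $1-\vn_M$. For large $u$ all retained cells are disjoint and lie in $(a,1]$. By the Lebesgue density theorem, the total length of those belonging to $E_i$ tends to $|E_i|$. Lemma \ref{L2} and \eqref{avg} give, uniformly in $m$,
\[
\Lambda_B(m)+u\int mp\,dt\ge\Big(\K-\frac{\C\log M}M\Big)N\sum_i|E_i|v_i^{\frac1{1+H}}-o(N).
\]
Let $M\to\infty$. The supremum of the sum over all choices of $E_i$ and $v_i$ is $J$. This proves the expansion.

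Finally take $X=B$, $[a,b]=[1,2]$ and $g(t)=\int_1^2\Cov(B(t),B(r))dr$. Then $\mu$ is Lebesgue measure and $J=1$. By the Cameron--Martin formula and self-similarity, $e^{Iu^2}P(u)$ equals the expectation in \eqref{KH}. So the limit \eqref{KH} exists and $\K_H=\K$. \QED

{\bf Proof of Theorem \ref{T2}:} Put $\delta=u^{-A}$, $q=(up)^{1/(1+H)}$ and $d(t)=\min_i|t-\sigma_i|$. For each interval $U=(\sigma_{i-1},\sigma_i)$ on which $p>0$, define its core
\[
S=\big(\sigma_{i-1}+u^{-1/(1+H+\gamma_i)},\ \sigma_i-u^{-1/(1+H+\gamma_i')}\big].
\]
Then $qd\ge1/\C$ on $S$, and $qd\le\C$ on $U\setminus S$ and at the endpoints of $S$. Furthermore
\begin{equation}\label{layer}
\int_{U\setminus S}q\,dt+u\int_{U\setminus S}d^Hp\,dt\le\C .
\end{equation}
We take $A\ge2$ so large that, for large $u$, the cores lie in $(\delta,1]$, $u\delta^H\le1$ and $u\int_0^\delta t^Hd\mu\le1$.

\underline{Step 1: estimates on a core.} Rescale $U$ to $(0,1)$ and put $N_U=\int_Uq$. The density $\psi'=q/N_U$ does not depend on $u$ and satisfies the assumptions of Lemma \ref{L4}. We apply that lemma with $\eta$ a large negative power of $u$. Note that
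\[
\int_Sq^{1+H}m\,dt=N_U^{1+H}\int_{\psi(S)}\widetilde m\,dt,\qquad N_U|\psi(S)|=N_U-O(1),
\]
and that $m=xq^{-H}$ corresponds to the constant $\widetilde m=xN_U^{-H}$.

The first inequality of Lemma \ref{L4}, together with \eqref{avg} for $E=\psi(S)$, gives
\begin{equation}\label{c1}
L_S(m)+u\int_Smp\,dt\ge\K N_U-\C\log u\qquad\text{for all }m>0 .
\end{equation}
Here we may assume that the integral term is at most $\K N_U$, so that passing from $\widetilde m$ to $(\widetilde m)^\eta$ changes it by $O(1)$.

The second inequality of Lemma \ref{L4}, with $m=(1-2u^{-2})x_*q^{-H}$, together with \eqref{ell}, gives
\begin{equation}\label{c2}
L_S\big((1-u^{-2})x_*q^{-H}\big)\le\lambda x_*^{-1/H}N_U+\C\log u .
\end{equation}
Note also that $\sum_UN_U=Ju^{1/(1+H)}$.

\underline{Step 2: lower bound on the probability.} We construct a smooth function $k$, vanishing near $0$ and positive on $[\delta,1]$, such that
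\begin{equation}\label{shift}
\|k\|^2\le\C\log u,\qquad u\int k\,d\mu+\Lambda_B\big(k|_{(\delta,1]}\big)\le\K Ju^{\frac1{1+H}}+\C\log u,\qquad\delta^H/\C\le k(1)\le\C\delta^H .
\end{equation}
By \eqref{var} and \eqref{quad}, this gives the required lower bound.

Let $k=x_*q^{-H}$ on the cores, and let $k$ be comparable to $(d+\delta)^H$ on the rest of $[\delta,1]$. The two prescriptions are comparable near the ends of the cores. So they can be glued by smooth cutoffs into a function supported in $[\delta/2,2]$ that satisfies
\[
|k^{(i)}|\le\C(d+\delta)^{H-i},\qquad i=0,1,2 .
\]
By Plancherel's theorem,
\[
\|k\|^2\le\C\int_\R\int_0^\infty|k(t+r)-2k(t)+k(t-r)|^2r^{-2-2H}dr\,dt .
\]
Splitting at $r=(d(t)+\delta)/2$, we see that the inner integral is at most $\C/(d(t)+\delta)$ for $|t|\le3$. For $|t|>3$ it is at most $\C|t|^{-2-2H}$. Hence $\|k\|^2\le\C\log u$.

By \eqref{layer} and the choice of $A$,
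\[
u\int k\,d\mu\le x_*\sum_UN_U+\C .
\]

The complement of the cores in $(\delta,1]$ consists of a bounded number of intervals $S'$. We have $k\ge u^{-\C}$ on $[\delta,1]$. So Lemma \ref{L2}, with $\eta$ a large negative power of $u$, bounds $\Lambda_B(k|_{(\delta,1]})$ by
\[
\sum_SL_S\big((1-u^{-2})k\big)+\sum_{S'}L_{S'}(k/2)+\C\log u .
\]
The first sum is estimated by \eqref{c2}. By Lemmas \ref{L2} and \ref{L1} i), each term of the second sum is at most
\[
-\log\pk{|B|\le(d+\delta)^H/\C\ \text{on }[0,1]}.
\]
For a small constant $\vn$, the last event contains the intersection of the events
\[
\{|B(\sigma_i)|\le\vn\delta^H\}\qquad\text{and}\qquad\Big\{\sup_{|t-\sigma_i|\le2^j\delta}|B(t)-B(\sigma_i)|\le\vn(2^j\delta)^H\Big\},\quad0\le j\le\C\log u .
\]
Those of the first kind have probability at least $u^{-\C}$. Those of the second kind all have the same positive probability. By the correlation inequality, the second sum is therefore at most $\C\log u$. Since $x_*+\lambda x_*^{-1/H}=\K$, we obtain \eqref{shift}.

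\underline{Step 3: upper bound on the probability.} Let $h$ be the conditional mean of $B$ given the event in the theorem. Write $h=u\beta+k'$ on $[0,1]$ and $m=h-ug$ on $(\delta,1]$. Since $|k'(t)|\le t^H\|k'\|$, the choice of $A$ gives
\[
u\int_0^\delta k'd\mu+\tfrac12\|k'\|^2\ge-\|k'\|+\tfrac12\|k'\|^2\ge-\tfrac12 .
\]
On the rest of the support of $\mu$ we have $k'=m>0$. By the equality case of \eqref{var}, \eqref{quad} and Lemma \ref{L2},
\[
-\log\pk{B\ge ug\text{ on }[\delta,1]}\ge Iu^2-\tfrac12+\sum_S\Big(L_S(m)+u\int_Smp\,dt\Big).
\]
Now \eqref{c1} completes the proof. \QED

{\bf Proof of Theorems \ref{T3} and \ref{T4}:} By self-similarity we may take $c=1$. Let $M_T$ and $M$ be the suprema of $B(t)-t$ over $[0,T]$ and $[0,\infty)$. By time reversal, $(Q_0(T),Q(T))$ has the law of $(M_T,M)$. Put
\[
\gamma(x,T)=\pk{M_T\le x<M}=\pk{T\le\tau_x<\infty}.
\]
The Kolmogorov distance is $\sup_x\gamma(x,T)$, and the bias is $\int_0^\infty\gamma(x,T)dx$. The total variation distance lies between the Kolmogorov distance and $\pk{M>M_T}$. If $Q(T)>Q_0(T)$, then $Q>0$ on $[0,T]$. Hence $\pk{M>M_T}\le\pk{\mathcal T>T}$.

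By the Borell--TIS inequality on dyadic intervals, both
\[
\E{M;M>T^2}\qquad\text{and}\qquad\pk{B(t)\ge t\text{ for some }t\ge T^2}
\]
are at most $\exp(-T^{4-4H}/\C)$, which is negligible. In particular, the bias is at most $T^2\pk{\mathcal T>T}$ plus a negligible term. It therefore suffices to bound $\pk{\mathcal T>T}$ from above and $\gamma(x,T)$ from below.

We use Theorem \ref{T2} and \eqref{shift} for $g(t)=t$, with $\delta=u^{-A}$. By Proposition \ref{Pr}, $Iu^2+\K_HJu^{1/(1+H)}=\Theta(u)$. Note that $\Theta(u+O(1/u))=\Theta(u)+O(1)$.

\underline{Upper bound.} Let $u=T^{1-H}$. On $\{\mathcal T>T\}$ the busy period starts at some $t_0\le0$, and $B(t_0+r)-B(t_0)\ge r$ for $0\le r\le\max(T,|t_0|)$. The case $t_0<-T^2$ is negligible. After dividing time by $T$, we are left with the event that some $t_0\in[-T,0]$ satisfies
\[
B(t_0+r)-B(t_0)\ge ur\qquad\text{for all }r\in[0,1].
\]
Take a grid whose mesh is a large negative power of $u$. Outside an event of probability $e^{-u^3}$, the oscillation of $B$ over every subinterval of $[-T-1,2]$ of that length is at most $\delta/(2u)$. Then the grid point $t_1$ nearest to $t_0$ satisfies
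\[
B(t_1+r)-B(t_1)\ge(u-1/u)r\qquad\text{for all }r\in[\delta,1].
\]
A union bound and Theorem \ref{T2}, applied with $u-1/u$, give $\pk{\mathcal T>T}\le T^{\C}e^{-\Theta(u)}$.

\underline{Lower bound.} Now let $u$ be determined by $T=(1-\delta)T'$ and $u=T'^{\,1-H}$, so that $u=T^{1-H}+O(1/u)$. Put $\bar x=xT'^{-H}$. The process
\[
\bar B(t)=T'^{-H}\big(B(T')-B(T'(1-t))\big)
\]
is an fBm. We have $M_T\le x<M$ whenever, for some $z>0$,
\begin{equation}\label{ev}
\bar B(1)=u+\bar x+z\qquad\text{and}\qquad\bar B(t)\ge ut+z\ \text{ on }[\delta,1].
\end{equation}

Let $k$ be as in \eqref{shift}, and suppose that $\bar x\ge k(1)$. For $r\le1/2$ take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1-r]$, $\chi(1)=1$ and $\|\chi\|\le\C r^{-H}$. Take also $\zeta$ with $\zeta(0)=0$, $\zeta=1$ on $[\delta,1]$ and $\|\zeta\|\le\C\delta^{-H}$. For $0<z<\delta^H/u$ set
\[
h=u\beta+k+(\bar x-k(1))\chi+z\zeta .
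\]
Then $h(1)=u+\bar x+z$ and $h(t)-ut-z\ge k(t)$ on $[\delta,1]$.

Put $e=\Cov(\bar B(\cdot),\bar B(1))$. The bridge $\bar B-\bar B(1)e$ is independent of $\bar B(1)$ and is $\preceq\bar B$. The function $h-h(1)e$ lies in its Cameron--Martin space and has squared norm $\|h\|^2-h(1)^2$. Apply \eqref{var} to the bridge. It follows that the density of $\bar B(1)$ at $h(1)$, multiplied by the conditional probability of the second condition in \eqref{ev}, is at least
\[
(2\pi)^{-1/2}\exp\Big(-\tfrac12\|h\|^2-\Lambda_B\big(k|_{(\delta,1]}\big)\Big).
\]
Integrating over $z$, and using \eqref{quad}, \eqref{shift} and $\|z\zeta\|\le\C/u$, we obtain
\begin{equation}\label{low}
-\log\gamma(x,T)\le\Theta(u)+\C\Big(\log u+u\bar x\,\mu([1-r,1])+\bar x^2r^{-2H}\Big).
\end{equation}

Take $r=1/2$ and $\bar x\in[k(1),2k(1)]$. The bracket in \eqref{low} is then $O(\log u)$, for an interval of values of $x$ of length at least $T^{-\C}$. This proves Theorem \ref{T3}.

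For fixed $x$ we have $\bar x\ge k(1)$ for large $T$, provided $A$ is large, and $u\bar x\sim xT^{1-2H}$. If $H>1/2$, take $r=1/2$, and the bracket is again $O(\log u)$. If $H<1/2$, then $\mu([1-r,1])\le\C r^{1/2-H}$ by Proposition \ref{Pr}. With $r=T^{-2/(1+2H)}$ the bracket is $O(T^{2H(1-2H)/(1+2H)})$. This exponent is below $1/4$, whereas $(1-H)/(1+H)>1/3$. Theorem \ref{T4} follows. \QED

\section{Appendix}

{\bf Proof of Proposition \ref{Pr}:} The computation is a variant of M.~Riesz's balayage formula \cite{Rie}.

\underline{Step 1: existence of a root.} The function $F$ increases from $F(0)=1$, and $F(x)\sim C(1-x)^{2\nu-1}$ as $x\to1$ for some $C>0$. The left side of \eqref{root} is continuous in $y$ and negative for small $y$.

Let $s=1-y\to0$ and substitute $1-x=sv$. The integral containing $F(x)$ is asymptotic to $C/((1+2\nu)s)$. The integral containing $yF(y)$ is asymptotic to $C/(2\nu(1+2\nu)s)$ if $\nu>0$, and is of order $s^{2\nu-1}$ if $\nu<0$. In both cases the second is eventually the larger, so a root exists.

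Any root satisfies $yF(y)>1$, since otherwise the integrand is negative. Hence $sF(y)>s/(1-s)$. So the last factor of $p_0$ is positive and smooth on $[0,s]$.

\underline{Step 2: a potential.} For a fixed $y\in(0,1)$ let
\[
\varrho=\delta_1+\frac{\sin\pi\nu}\pi\,y^\nu p_0(r)\mathbb I_{\{0<r<s\}}dr,\qquad V(t)=-\frac12\int|t-r|^{1+2\nu}\varrho(dr).
\]
For $\nu>0$, integrals diverging at $r=0$ are understood as Hadamard finite parts. Put
\[
z=z(t)=\frac{t-s}{yt},\qquad b_\nu=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)\Gamma(1-2\nu)}>0 .
\]
We claim that $\varrho$ has total mass zero, and that on $(0,1)$ the function $V$ equals an affine function plus
\begin{equation}\label{w}
w(t):=\nu(1+2\nu)b_\nu\int_s^{\max(t,s)}(t-r)\Big(\frac{yr}s\Big)^{2\nu-1}z(r)^\nu\big(yF(y)-F(z(r))\big)dr .
\end{equation}
Both claims are identities between analytic functions of $\nu\in(-\frac12,\frac12)$. So it suffices to prove them for $\nu>0$.

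For $\nu>0$ we have $V''=-\nu(1+2\nu)U$ on $(0,1)$, where $U(t)=\int|t-r|^{2\nu-1}\varrho(dr)$. Substitute $x=z(r)$, and use
\[
|t-r|=\frac{ytr}s|z-x|,\qquad p_0(r)dr=y^{-\nu}r^{1-2\nu}|x|^{-\nu}\Big(yF(y)-\frac1{1-x}\Big)dx .
\]
This gives
\begin{equation}\label{U}
\Big(\frac{yt}s\Big)^{1-2\nu}U(t)=|1-z|^{2\nu-1}+\frac{\sin\pi\nu}\pi\int_{-\infty}^0|x|^{-\nu}\Big(yF(y)-\frac1{1-x}\Big)|z-x|^{2\nu-1}dx,
\end{equation}
with a finite part at $-\infty$.

Write $\mathrm B$ for the beta function. The finite part of $\int_{-\infty}^0|x|^{-\nu}|z-x|^{2\nu-1}dx$ is $z^\nu\mathrm B(1-\nu,-\nu)$ for $z>0$. For $z<0$ it is $|z|^\nu(\mathrm B(1-\nu,2\nu)+\mathrm B(2\nu,-\nu))=0$. So the term containing $yF(y)$ contributes $-b_\nu z_+^\nu\,yF(y)$ to \eqref{U}.

For the remaining terms we use the beta integrals
\begin{align*}
|z-x|^{2\nu-1}&=\nu b_\nu\int_{-\infty}^{\min(z,x)}(z-v)^{\nu-1}(x-v)^{\nu-1}dv,\\
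(1-v)^{\nu-1}&=\frac{\sin\pi\nu}\pi\int_v^0\frac{|x|^{-\nu}(x-v)^{\nu-1}}{1-x}dx,\qquad v<0 .
\end{align*}
By Fubini's theorem, these terms add up to
\[
\nu b_\nu\int_0^{\min(z_+,1)}(z-v)^{\nu-1}(1-v)^{\nu-1}dv=\begin{cases}b_\nu z_+^\nu F(z_+),&z<1,\\ b_\nu z^{\nu-1}F(1/z),&z>1,\end{cases}
\]
where we used Euler's integral for $F$. The case $z<1$ gives \eqref{w}. As $t\to\infty$ we have $z\to1/y$, and the right side of \eqref{U} tends to
\[
b_\nu\big(y^{1-\nu}F(y)-y^{-\nu}\,yF(y)\big)=0 .
\]
Since $t^{1-2\nu}U(t)$ tends to the total mass of $\varrho$, this mass is zero.

\underline{Step 3: conclusion.} The substitution $x=z(r)$ shows that \eqref{root} is equivalent to $w(1)=0$. Let $y$ be a root and put $w_0=\operatorname{sgn}(\nu)w$. Then $w_0=0$ on $[0,s]$ and $w_0'(s)=0$. Since $F$ is increasing and $yF(y)>1$, the function $w_0''$ is first positive and then negative on $(s,1)$. Hence $w_0>0$ on $(s,1)$.

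Let $\mu$ be the measure in the proposition, for the moment with $c_0=y^\nu|\sin\pi\nu|/\pi$. Put
\[
\beta(t)=\frac12\int\big(t^{2H}+r^{2H}-|t-r|^{2H}\big)\mu(dr).
\]
Because $\varrho$ has mass zero, $\beta(t)$ differs by a constant from $V(t)$ if $\nu>0$, and from $-V(1-t)$ if $\nu<0$. As $\beta(0)=0$, there is a constant $c_1$ such that
\[
\beta(t)=c_1t+w_0(t)\quad(\nu>0),\qquad\beta(t)=c_1t+w_0(1-t)\quad(\nu<0).
\]
In both cases $\beta(t)\ge c_1t$, with equality in $(0,1]$ exactly on the support of $\mu$. From $0<\|\beta\|^2=c_1\int r\,\mu(dr)$ we get $c_1>0$. Dividing $\mu$ by $c_1=\beta(1)$ yields \eqref{KKT} for $g(t)=t$. The exponents of the density are $-1-\nu$ and $-\nu$, as \textbf{A2} permits.

Finally, \eqref{KKT} identifies $\beta$ as the unique function of least norm lying above $g$. Its contact set determines $s$, so the root is unique. \QED

\begin{thebibliography}{99}\footnotesize
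\bibitem{AMS} R.~J. Adler, E. Moldavskaya and G. Samorodnitsky, On the existence of paths between points in high level excursion sets of Gaussian random fields, \emph{Ann. Probab.} 42 (2014), 1020--1053.
\bibitem{BDHJ} L. Bai, K. D\c{e}bicki, E. Hashorva and L. Ji, Extremes of threshold-dependent Gaussian processes, \emph{Sci. China Math.} 61 (2018), 1971--2002.
\bibitem{CS} A. Chakrabarty and G. Samorodnitsky, Asymptotic behaviour of high Gaussian minima, \emph{Stochastic Process. Appl.} 128 (2018), 2297--2324.
\bibitem{DHN} K. D\c{e}bicki, E. Hashorva and S. Novikov, Tail behaviour of infimum of Gaussian processes, arXiv:2611.11285 (2026).
\bibitem{DM} K. D\c{e}bicki and M. Mandjes, Open problems in Gaussian fluid queueing theory, \emph{Queueing Syst.} 68 (2011), 267--273.
\bibitem{FS} P.~L. Ferrari and H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, \emph{Ann. Probab.} 33 (2005), 1302--1325.
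\bibitem{Gro} P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, \emph{Probab. Theory Related Fields} 81 (1989), 79--109.
\bibitem{HMS} E. Hashorva, Y. Mishura and G. Shevchenko, Boundary non-crossing probabilities of Gaussian processes: sharp bounds and asymptotics, \emph{J. Theoret. Probab.} 34 (2021), 728--754.
\bibitem{KLL} J. Kuelbs, W.~V. Li and W. Linde, The Gaussian measure of shifted balls, \emph{Probab. Theory Related Fields} 98 (1994), 143--162.
\bibitem{Li} W.~V. Li, A Gaussian correlation inequality and its applications to small ball probabilities, \emph{Electron. Commun. Probab.} 4 (1999), 111--118.
\bibitem{LL} W.~V. Li and W. Linde, Existence of small ball constants for fractional Brownian motions, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998), 1329--1334.
\bibitem{LS} W.~V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities and applications, in \emph{Handbook of Statistics} 19, North-Holland, 2001, 533--597.
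\bibitem{MMNU} M. Mandjes, P. Mannersalo, I. Norros and M. van Uitert, Large deviations of infinite intersections of events in Gaussian processes, \emph{Stochastic Process. Appl.} 116 (2006), 1269--1293.
\bibitem{MNG} M. Mandjes, I. Norros and P. Glynn, On convergence to stationarity of fractional Brownian storage, \emph{Ann. Appl. Probab.} 19 (2009), 1385--1403.
\bibitem{Nor} I. Norros, Busy periods of fractional Brownian storage: a large deviations approach, \emph{Adv. Perform. Anal.} 2 (1999), 1--19.
\bibitem{Pit} V.~I. Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, Amer. Math. Soc., 1996.
\bibitem{Rie} M. Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.
\bibitem{Roy} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.
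\bibitem{WCS} Z. Wu, A. Chakrabarty and G. Samorodnitsky, High minima of non-smooth Gaussian processes, \emph{Electron. Commun. Probab.} 24 (2019).
\end{thebibliography}

\end{document}
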